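# Finitely many block maps between substitution subshifts: a pigeonhole proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salo and Törmä proved that, up to powers of the shift, there are finitely many block maps between the subshifts of two primitive aperiodic substitutions with balanced growth and the same dominant eigenvalue. We give a self-contained one-page proof, whose main step is a single application of the pigeonhole principle. It needs neither balanced growth nor the eigenvalue condition. It also shows that a subshift that is linearly recurrent with constant $K$ has, up to shifts, at most $K^2$ factor maps onto a given aperiodic subshift. The bound of Durand and Leroy was $(2(K+1))^{36(K+1)^5}$.

## 1. Statements and earlier work

Subshifts are over finite alphabets and are either all one-sided or all two-sided. The shift map is $\sigma$, and $\mathbb N=\{0,1,\dots\}$. A subshift is *aperiodic* if it has no periodic point. A *block map* is a continuous map between subshifts that commutes with $\sigma$. A *factor map* is a surjective block map.

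A substitution $\tau$ on an alphabet $A$ is *primitive* if, for all large $s$, each word $\tau^s(a)$ with $a\in A$ contains every letter. A word is *legal* if it occurs in some $\tau^s(a)$ with $s\ge 0$. The subshift $X_\tau$ consists of the sequences all of whose finite subwords are legal.

**Theorem A.** *Let $\tau$ and $\rho$ be primitive substitutions with $X_\rho$ aperiodic. There is a finite set $P$ of block maps $X_\tau\to X_\rho$ such that every block map $f:X_\tau\to X_\rho$ satisfies $f=\sigma^k g$ or $g=\sigma^k f$ for some $g\in P$ and $k\in\mathbb N$.*

The main theorem of Salo and Törmä [ST] is this statement under additional hypotheses: $\tau$ is also aperiodic, both substitutions have balanced growth, and they have the same dominant eigenvalue $\lambda>1$.

A minimal two-sided subshift is *linearly recurrent with constant $K$* if consecutive occurrences of any of its words $u$ are at most $K|u|$ apart.

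**Theorem B.** *Let $X$ be linearly recurrent with constant $K$, and let $Y$ be an aperiodic subshift. Up to composition with powers of $\sigma$, there are at most $K^2$ factor maps $X\to Y$.*

### Earlier results

Constant-length cases go back to Coven [C] and to Host and Parreau [HP]. Salo and Törmä [ST] iterate the renormalization $f\mapsto\rho^{-1}f\tau$. This requires Mossé's recognizability theorem, a larger class of maps called dill maps, and estimates for three invariants of those maps.

The strongest earlier results I know are two theorems of Durand and Leroy. Each already removes the growth and eigenvalue hypotheses.

- They extend the dill-map method to all minimal substitution subshifts and obtain a computable bound on the radius, up to a shift [DL, Theorem 1.3].
- They prove Theorem B with $(2(K+1))^{36(K+1)^5}$ in place of $K^2$ [DL, Theorem 1.5]. Bounds of this shape are typical of the return-word method of [DHS, D], which counts morphisms between alphabets of return words.

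For *automorphisms*, finiteness modulo the shift is known for all minimal subshifts of linear complexity, by work of Cyr and Kra [CK], Donoso, Durand, Maass and Petite [DDMP], and Coven, Quas and Yassawi [CQY]. The proofs in [DDMP, CQY] are short, but they use the fact that automorphisms permute asymptotic pairs. As the introduction of [DL] explains, this tool is not available for factor maps.

### What is new

The new contributions are the short proof of Theorem A and the quadratic bound in Theorem B. The proof uses no recognizability, renormalization, Perron–Frobenius theory, return words, bounded powers or asymptotic pairs. It relies on no cited result. Unlike [DL, Theorem 1.3], it does not give a computable bound on the radius.

Two ideas come from the literature on automorphisms.

- Cyr and Kra [CK, Section 3] compare the number of shifts of $N$ automorphisms with a linear bound on the number of automorphisms of a given radius. Their linear bound uses inverse maps and a theorem of Cassaigne.
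- A local rule is determined by its output on one word containing all possible inputs. This is used in [CK], and it underlies the visiting-time argument of [DDMP].

Our observation is that, for substitutions, these ideas work without inverses and without composing maps. The test word has linear length, so it has only linearly many possible images.

Lemma 2 below is the classical linear recurrence of primitive substitutions [DHS]. We prove it for completeness.

## 2. Proof of Theorem A

We assume that subshifts are nonempty, since otherwise there is nothing to prove. Let $p_X(n)$ be the number of words of length $n$ that occur in $X$.

Call $X$ **$K$-recurrent** if, for every $n\ge1$, every word of $X$ of length $n$ occurs in every $x\in X$ starting at one of the positions $0,1,\dots,\lfloor Kn\rfloor-1$. Counting these positions gives
$$p_X(n)\le Kn. \tag{1}$$

A block map $f$ has **window $n$** if $f(x)_t=F(x_{[t,t+n)})$ for all $x$ and $t$, where the *local rule* $F$ is a function on the words of $X$ of length $n$. In that case $f$ also has every larger window, and $\sigma^kf$ has window $n+k$ for $k\in\mathbb N$. By uniform continuity, every one-sided block map has a window. For a two-sided block map $f$, the same is true of $\sigma^sf$ for all large $s$.

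**Lemma 1.** *Let $X$ be $K$-recurrent. Let $Y$ be aperiodic, with $p_Y(m)\le Dm+E$ for all $m\geq 1$. If $f_1,\dots,f_N:X\to Y$ are block maps and $N>KD$, then $f_{i'}=\sigma^kf_i$ for some $i\ne i'$ and $k\in\mathbb N$.*

*Proof.* Let $r$ be a common window for the $f_i$. (In the two-sided case, first compose all of them with the same power of $\sigma$. This does not affect the conclusion.) Since $N>KD$, we can choose $n$ so large that
$$Nn>p_Y(m),\qquad\text{where } m=\lfloor K(n+r)\rfloor .$$
Fix $x\in X$ and consider the $Nn$ words $f_i(x)_{[j,j+m)}$ with $1\le i\le N$ and $0\le j<n$. They are words of $Y$ of length $m$, so two of them coincide:
$$f_i(x)_{[j,j+m)}=f_{i'}(x)_{[j',j'+m)},\qquad (i,j)\ne(i',j'),\quad j\ge j'.$$
Put $k=j-j'$ and $z=\sigma^{j'}x$. Then $\sigma^kf_i(z)$ and $f_{i'}(z)$ agree at positions $0,\dots,m-1$.

Both $\sigma^kf_i$ and $f_{i'}$ have window $n+r$, and every word of $X$ of length $n+r$ starts in $z$ at one of these $m$ positions. So the two local rules agree on every input, and $\sigma^kf_i=f_{i'}$.

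If $i=i'$, then $k>0$ and $f_i(x)$ is a periodic point of $Y$. Hence $i\ne i'$. ∎

**Lemma 2.** *If $\tau$ is primitive, then $X_\tau$ is $K$-recurrent for some $K$.*

*Proof.* The one-letter case is trivial, so assume there are at least two letters. By primitivity, each legal word occurs in $\tau^s(a)$ for every letter $a$ and all large $s$. Choose a power $\theta$ of $\tau$ such that every $\theta(a)$ contains all legal words of length at most $2$. Put $M_k=\max_a|\theta^k(a)|$ and $L=M_1$. Since $\theta(a)$ contains every letter and has length at most $L$,
$$M_k<|\theta^{k+1}(a)|\le LM_k\qquad\text{for all } a \text{ and } k\ge0. \tag{2}$$

Let $u$ be a legal word of length $n\ge1$, and let $k$ be least with $M_k\ge n$. By (2) and $M_0=1$, this $k$ exists and $M_k\le Ln$.

The word $u$ occurs in $\theta^{k+1}(v)$ for some legal $v$ with $|v|\geq 2$: take $v=\theta^s(a)$ with $s$ large. By (2), each block $\theta^{k+1}(b)$ is longer than $u$. So $u$ occurs in $\theta^{k+1}(bc)$ for some legal two-letter word $bc$. Since $bc$ occurs in every $\theta(a)$, the word $u$ occurs in every $\theta^{k+2}(a)$.

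By (2), the blocks $\theta^{k+2}(a)$ have length at most $L^2M_k\le L^3n$. For $x\in X_\tau$, the word $x_{[0,2L^3n)}$ is legal, so it occurs in a concatenation of such blocks. It is long enough to contain a whole block, and therefore contains $u$. Take $K=2L^3$. ∎

*Proof of Theorem A.* By Lemma 2, $X_\tau$ is $K$-recurrent and $X_\rho$ is $D$-recurrent for some $K$ and $D$. By (1), $p_{X_\rho}(m)\le Dm$.

Consider the sets of block maps $X_\tau\to X_\rho$ in which no member equals $\sigma^k g$ for a different member $g$ and some $k\in\mathbb N$. By Lemma 1, each such set has at most $KD$ elements. Let $P$ be one of largest size. If $f\notin P$, maximality gives $g\in P$ and $k\in\mathbb N$ with $f=\sigma^kg$ or $g=\sigma^kf$. If $f\in P$, take $g=f$ and $k=0$. ∎

This proves the theorem of Salo and Törmä, in both its one-sided and its two-sided form.

## 3. Further consequences

*Proof of Theorem B.* Every word of $X$ of length $n$ occurs in every point of $X$, with gaps at most $\lfloor Kn\rfloor$. Thus $X$ is $K$-recurrent.

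Suppose that a factor map $X\to Y$ exists. After composing it with a shift, we may assume it has some window $r$. Every word of $Y$ of length $m$ is then the image of a word of $X$ of length $m+r-1$. By (1),
$$p_Y(m)\le p_X(m+r-1)\le Km+Kr.$$
Apply Lemma 1 with $D=K$. ∎

Salo and Törmä deduce the following corollary, for their substitutions, with the help of Durand's theorem that endomorphisms are invertible [D]. It also follows directly from Lemma 1.

**Corollary.** *Let $X$ be a two-sided aperiodic $K$-recurrent subshift, for example the subshift of a primitive aperiodic substitution. The block maps $X\to X$ form a group in which $\langle\sigma\rangle$ has finite index.*

*Proof.* Every orbit in $X$ is dense, so every block map $f:X\to X$ is onto. By (1), Lemma 1 applies with $Y=X$ and $D=K$. Applied to $f,f^2,\dots,f^N$ with $N>K^2$, it gives $f^a=\sigma^kf^b$ for some $a>b$ and $k\in\mathbb Z$. Cancelling the surjection $f^b$ gives $f^{a-b}=\sigma^k$, so $f$ is invertible. By Lemma 1 again, the index is at most $K^2$. ∎

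## References

[C] E. M. Coven, *Endomorphisms of substitution minimal sets*, Z. Wahrscheinlichkeitstheorie verw. Gebiete 20 (1971), 129–133.

[CK] V. Cyr and B. Kra, *The automorphism group of a shift of linear growth: beyond transitivity*, Forum Math. Sigma 3 (2015), e5. arXiv:1411.0180.

[CQY] E. M. Coven, A. Quas and R. Yassawi, *Computing automorphism groups of shifts using atypical equivalence classes*, Discrete Analysis 2016:3. arXiv:1505.02482.

[D] F. Durand, *Linearly recurrent subshifts have a finite number of non-periodic subshift factors*, Ergodic Theory Dynam. Systems 20 (2000), 1061–1078.

[DDMP] S. Donoso, F. Durand, A. Maass and S. Petite, *On automorphism groups of low complexity subshifts*, Ergodic Theory Dynam. Systems 36 (2016), 64–95. arXiv:1501.00510.

[DHS] F. Durand, B. Host and C. Skau, *Substitutional dynamical systems, Bratteli diagrams and dimension groups*, Ergodic Theory Dynam. Systems 19 (1999), 953–993.

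[DL] F. Durand and J. Leroy, *Decidability of isomorphism and factorization between minimal substitution subshifts*, Discrete Analysis 2022:7. arXiv:1806.04891.

[HP] B. Host and F. Parreau, *Homomorphismes entre systèmes dynamiques définis par substitutions*, Ergodic Theory Dynam. Systems 9 (1989), 469–477.

[ST] V. Salo and I. Törmä, *Block maps between primitive uniform and Pisot substitutions*, Ergodic Theory Dynam. Systems 35 (2015), 2292–2310. arXiv:1306.3777.
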